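\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Toeplitz subshifts with several ergodic measures]{A short construction of Toeplitz subshifts with several ergodic measures on residually finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $K$ be a totally disconnected metric compactification of a countably infinite group $G$, amenable or not. Cecchi-Bernales, Cortez and G\'omez proved that, for every $r\geq 1$, some Toeplitz $G$-subshift with maximal equicontinuous factor $K$ carries at least $r$ ergodic measures isomorphic to the Haar measure of $K$. We give a short self-contained proof of their theorems. We fix a compact set $B\subseteq K\setminus G$ and colour the rest of $K$ according to the distance to $B$. The resulting subshift has $r$ explicit equivariant sections over $K$, and the measures are the images of the Haar measure under these sections.
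\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

When an amenable group acts on a compact space, invariant measures can be produced, and often counted, by averaging along F\o lner sets. A subshift of a non-amenable group may have no invariant measure at all. One is thus led to ask which measures can be realized, without averaging, within a given class of subshifts.

Toeplitz subshifts, which go back to Oxtoby \cite{Ox52} and to Jacobs and Keane \cite{JK69}, are a natural class for this question. For $\mathbb Z$-actions, Williams \cite{Wi84} obtained examples with any finite number of ergodic measures, and Downarowicz \cite{Do91} realized every metrizable Choquet simplex. Cortez and Petite developed the theory for residually finite groups \cite{CP08}, and extended Downarowicz's theorem to those which are amenable \cite{CP14}.

Cecchi-Bernales, Cortez and G\'omez \cite{CCG} treated residually finite groups with no assumption of amenability. The purpose of this note is to give a simpler proof of their results. Theorem \ref{theo:regular} below combines \cite[Theorems 1.1 and 1.2]{CCG}, and Theorem \ref{theo:main} is their main result, \cite[Theorem 1.3]{CCG}. In both statements, $G$ is a countably infinite residually finite group and $K$ is any totally disconnected metric compactification of $G$. The group $G$ acts on $K$ by left multiplication, and $\nu$ is the Haar probability measure of $K$.

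\begin{theorem}\label{theo:regular}
There is a regular, uniquely ergodic Toeplitz $G$-subshift $X$ with maximal equicontinuous factor $K$. The factor map $\pi\colon X\to K$ is almost 1-1, and it is a measure conjugacy from $X$, with its invariant measure, to $(K,\nu)$.
\end{theorem}

\begin{theorem}\label{theo:main}
For each integer $r>1$ there are a Toeplitz $G$-subshift $X\subseteq\{1,\dots,r\}^G$, which is an almost 1-1 extension of $K$ and has $K$ as its maximal equicontinuous factor, and distinct ergodic measures $\nu_1,\dots,\nu_r$ on $X$ such that, for $1\leq i\leq r$:
\begin{enumerate}
\item $(X,\sigma,G,\nu_i)$ is measure conjugate to $(K,\nu)$.
\item Every invariant probability measure $\mu$ on $X$ satisfies
$$\mu(\{x\in X: x(1_G)=i\})\leq \nu_i(\{x\in X: x(1_G)=i\}),$$
with equality only if $\mu=\nu_i$.
\end{enumerate}
\end{theorem}

The proof in \cite{CCG} builds a Toeplitz array along a nested sequence of fundamental domains that tile one another, and defines the $\nu_i$ as limits of periodic measures on the full shift. Most of the work comes afterwards. Counting arguments show that the limits are supported on $X$, and estimates on tower partitions yield sets of full measure on which the factor map is injective. Theorem \ref{theo:regular} is obtained from a separate construction. More recently, Cortez, Drewlo, G\'omez and J\"ager \cite{CDGJ} produced examples of the same kind from self-similar windows in $K$. They obtain finer information on the fibers, but they assume that $G$ is amenable, and they use the same tilings together with a non-commutative carry-over rule.

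Our starting point is instead the set where the coding will be discontinuous. We take a compact set $B\subseteq K\setminus G$, cut $K\setminus B$ into shells that shrink rapidly to $B$, and give the $n$-th shell the colour $n \bmod r$. Any $z\in K$ can then be approximated by an element $t\in G$ so that, for all $g$ in a large finite set, $g^{-1}z\in B$ forces $g^{-1}t$ into the $n$-th shell. Hence the subshift contains the coding of $z$ in which all of $B$ has colour $i$ (Lemma \ref{lem:sections}). This coding is an equivariant section of the factor map, defined everywhere, and $\nu_i$ is the image of $\nu$ under it. Theorem \ref{theo:regular} is the case where $B$ is a point, and Theorem \ref{theo:main} is the case $\nu(B)>0$. The argument uses no tilings, period structures, limits of measures or density estimates.

Several of the ingredients are known. The cyclic use of the symbols comes from \cite{Ox52,Wi84,CCG}. Coding by a function on $K$ is the method of semicocycles \cite{DD02,CP08,FK20}, or of windows \cite{BJL16,CDGJ}, and Proposition \ref{prop:factor} follows the usual argument for a semicocycle that is invariant under no rotation. Windows obtained by filling the gaps of a Cantor set of positive measure appear in \cite{JLO19,FGJO21}. G\'omez and Petite \cite{GP26} prescribe the discontinuities of a semicocycle in order to control its symmetries. The image of Haar measure under a coding is known as a Mirsky measure, and its maximality property is familiar for weak model sets \cite{KR18}. What we add is the choice of shells in \eqref{eq:scales}, which places $r$ such measures on one minimal subshift, whatever the group.

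Section \ref{sec:prelim} fixes the terminology. In Section \ref{sec:construction} we construct the subshift, the sections and the factor map. Section \ref{sec:measures} describes the measures and concludes the proofs of both theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Dynamical systems and invariant measures}
As in \cite{CCG}, the group $G$ is countably infinite, and $1_G$ is its identity. We consider continuous actions of $G$ on compact metric spaces. A \emph{factor map} $\pi\colon X\to Y$ is a continuous equivariant surjection. It is \emph{almost 1-1} if the points with a single preimage form a residual subset of $Y$. An equicontinuous factor $\pi\colon X\to Y$ is the \emph{maximal equicontinuous factor} if every factor map from $X$ to an equicontinuous system has the form $q\circ\pi$, with $q$ a factor map.

Invariant measures are always Borel probability measures. A \emph{measure conjugacy} is an equivariant, bimeasurable, measure-preserving bijection between invariant sets of full measure. We write $\pi_*\mu$ for the image of a measure $\mu$ under a map $\pi$.

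\subsection{Compactifications}\label{subsec:compact}
A \emph{totally disconnected metric compactification} of $G$ is a totally disconnected compact metrizable group $K$ containing $G$ as a dense subgroup. (It is denoted by $\overleftarrow{G}$ in \cite{CCG}.) The open subgroups of such a group have finite index and form a base of neighbourhoods of the identity \cite[Section 2.1]{RZ10}. The action of $G$ on $K$ is equicontinuous, and every orbit $Gz$ is dense.

The Haar measure $\nu$ is positive on non-empty open sets. It has no atoms because $K$ is infinite, so $\nu(G)=0$. It is also the only $G$-invariant measure on $K$. Indeed, if $\lambda$ is $G$-invariant and $\psi$ is continuous, then $k\mapsto\int\psi(kz)\,d\lambda(z)$ is continuous on $K$ and constant on $G$, so $\lambda$ is $K$-invariant. In particular, $\nu$ is ergodic.

\subsection{Toeplitz subshifts}
For a finite alphabet $\Sigma$, the shift action on $\Sigma^G$ is given by $\sigma^hx(g)=x(h^{-1}g)$. An element $\eta\in\Sigma^G$ is a \emph{Toeplitz array} if each $g\in G$ admits a finite index subgroup $\Gamma$ of $G$ with $\eta(\gamma g)=\eta(g)$ for all $\gamma\in\Gamma$. Its orbit closure $\overline{O_\sigma(\eta)}$ is a \emph{Toeplitz $G$-subshift}. A Toeplitz subshift with maximal equicontinuous factor $K$ is \emph{regular} if $\nu$-almost every point of $K$ has a single preimage.

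We recall the proof of the following standard fact.

\begin{lemma}\label{lem:mef}
Let $X=\overline{O_\sigma(\eta)}$, and let $\pi\colon X\to K$ be a factor map with $\pi^{-1}\{1_G\}=\{\eta\}$. Then $X$ is minimal and $K$ is its maximal equicontinuous factor.
\end{lemma}

\begin{proof}
Given $z\in K$, choose $g_n\in G$ with $g_nz\to 1_G$. By compactness, $\sigma^{g_n}x\to\eta$ for every $x\in\pi^{-1}\{z\}$. Thus every orbit closure contains $\eta$, and $X$ is minimal.

Let $\rho$ be a factor map from $X$ to an equicontinuous system, and let $x,x'\in\pi^{-1}\{z\}$. The sequences $g_n\rho(x)$ and $g_n\rho(x')$ have the same limit, so equicontinuity gives $\rho(x)=\rho(x')$. Hence $\rho=q\circ\pi$ for an equivariant surjection $q$, which is continuous because $\pi$ is a quotient map.
\end{proof}

\section{Construction of the Toeplitz subshift}\label{sec:construction}

Let $r>1$ and $\Sigma=\{1,\dots,r\}$. We call a set $B\subseteq K$ \emph{admissible} if it is compact, is disjoint from $G$, and has exactly one isolated point. The role of the isolated point is to ensure that no non-trivial right translation preserves $B$. We fix an admissible set $B$ for the whole section.

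\subsection{The Toeplitz array}
Choose open subgroups $K=K_0\supseteq K_1\supseteq\cdots$ with diameters tending to $0$, and finite sets $F_0\subseteq F_1\subseteq\cdots$ with union $G$, such that
\begin{equation}\label{eq:scales}
F_nK_n=K\qquad\text{and}\qquad F_n^{-1}F_n\cap BK_{n+1}=\emptyset\qquad\text{for every } n\geq 0.
\end{equation}
This is done by induction. Given $K_n$, the dense set $G$ meets each of the finitely many open cosets $zK_n$. Let $F_n\subseteq G$ be a finite set that meets all of them and contains the previously chosen sets and the $n$-th element of a fixed enumeration of $G$. As $B\cap G=\emptyset$, the compact set $B^{-1}F_n^{-1}F_n$ does not contain $1_G$. Let $K_{n+1}\subseteq K_n$ be an open subgroup of diameter less than $2^{-n}$ which misses this set.

Since $B$ is closed and non-empty, the sets $BK_n$ decrease from $K$ to $B$. So the \emph{shells} $BK_n\setminus BK_{n+1}$ partition $K\setminus B$, and we can define $f\colon K\setminus B\to\Sigma$ by
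$$
f(z)\equiv n \pmod r\qquad\text{for } z\in BK_n\setminus BK_{n+1}.
$$
The $n$-th shell is a union of cosets $zK_{n+1}$, so $f$ is locally constant on the open set $K\setminus B$. We set
$$
\eta(g)=f(g^{-1})\quad\text{for } g\in G,\qquad\qquad X=\overline{O_\sigma(\eta)}.
$$
If $g^{-1}$ lies in the $n$-th shell, then $\eta(\gamma g)=f(g^{-1}\gamma^{-1})=\eta(g)$ for every $\gamma$ in the finite index subgroup $G\cap K_{n+1}$. Hence $\eta$ is a Toeplitz array.

\subsection{The sections}
For $i\in\Sigma$, define $s_i\colon K\to\Sigma^G$ by
$$
s_i(z)(g)=\begin{cases} f(g^{-1}z), & \text{if } g^{-1}z\notin B,\\ i, & \text{if } g^{-1}z\in B.\end{cases}
$$
The map $s_i$ is Borel, and $s_i(hz)=\sigma^hs_i(z)$ for all $h\in G$ and $z\in K$. The next lemma is the main step of the proof.

\begin{lemma}\label{lem:sections}
For every $z\in K$ and $i\in\Sigma$, the pair $(s_i(z),z)$ is a limit of pairs $(\sigma^t\eta,t)$ with $t\in G$. In particular, $s_i(K)\subseteq X$, and $f$ takes every value in each neighbourhood of each point of $B$.
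\end{lemma}

\begin{proof}
By \eqref{eq:scales} we can pick $t_n\in F_n\cap zK_n$. Then $t_n\to z$. Fix $g\in G$, and note that $\sigma^{t_n}\eta(g)=f(g^{-1}t_n)$.

If $g^{-1}z\notin B$, then $f(g^{-1}t_n)=f(g^{-1}z)$ for large $n$, because $f$ is locally constant.

If $g^{-1}z\in B$, then $g^{-1}t_n\in g^{-1}zK_n\subseteq BK_n$. As soon as $g\in F_n$, we also have $g^{-1}t_n\in F_n^{-1}F_n$, and so $g^{-1}t_n\notin BK_{n+1}$ by \eqref{eq:scales}. Thus $f(g^{-1}t_n)\equiv n\pmod r$ for large $n$.

It follows that $\sigma^{t_n}\eta\to s_i(z)$ as $n\to\infty$ with $n\equiv i\pmod r$. For $z\in B$, the coordinate $g=1_G$ gives $f(t_n)=i$ for all large such $n$, which proves the last assertion.
\end{proof}

\subsection{The factor map}

\begin{proposition}\label{prop:factor}
There is a factor map $\pi\colon X\to K$ such that $\pi\circ s_i=\mathrm{id}_K$ for every $i\in\Sigma$, and
\begin{equation}\label{eq:coding}
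x(g)=f(g^{-1}\pi(x))\qquad\text{whenever } g^{-1}\pi(x)\notin B.
\end{equation}
Every point of $K\setminus GB$ has a single preimage. The map $\pi$ is almost 1-1, and $K$ is the maximal equicontinuous factor of $X$.
\end{proposition}

\begin{proof}
Consider the set
$$
R=\{(x,z)\in X\times K:\ x(g)=f(g^{-1}z)\text{ for every } g\in G \text{ with } g^{-1}z\notin B\}.
$$
It is closed, since $f$ is locally constant on an open set. It is invariant under the diagonal action and contains $(\eta,1_G)$, so it projects onto $X$.

We claim that $R$ is the graph of a map. Suppose that $(x,z)$ and $(x,zk)$ belong to $R$, where $k\in K$. Then
\begin{equation}\label{eq:period}
f(y)=f(yk)\qquad\text{for every } y\in Gz\text{ with } y\notin B \text{ and } yk\notin B.
\end{equation}
Assume that $bk\notin B$ for some $b\in B$. Then $b$ has an open neighbourhood $V$ such that $f$ is defined and constant on $Vk$, say with value $j$. Take $i\neq j$ in $\Sigma$. The open set $V\cap f^{-1}\{i\}$ is non-empty by Lemma \ref{lem:sections}, so it contains a point $y$ of the dense set $Gz$. Now $f(y)=i$ and $f(yk)=j$, contrary to \eqref{eq:period}. Hence $Bk\subseteq B$. Exchanging $z$ and $zk$ gives $Bk^{-1}\subseteq B$. Right multiplication by $k$ is therefore a homeomorphism of $B$. It must fix the unique isolated point, so $k=1_G$, as claimed.

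Let $\pi$ be the map whose graph is $R$. It satisfies \eqref{eq:coding}, and it is continuous and equivariant because $R$ is compact and invariant. By Lemma \ref{lem:sections} we have $s_i(z)\in X$, so $(s_i(z),z)\in R$ for every $z\in K$. This gives $\pi\circ s_i=\mathrm{id}_K$, and in particular $\pi$ is onto.

If $\pi(x)\notin GB$, then \eqref{eq:coding} determines every coordinate of $x$. The set $K\setminus GB$ is a $G_\delta$-set containing $G$, so $\pi$ is almost 1-1 and $\pi^{-1}\{1_G\}=\{\eta\}$. Lemma \ref{lem:mef} gives the last statement.
\end{proof}

\section{Invariant measures}\label{sec:measures}

\subsection{Measure conjugacy}
Let $B$ be admissible, and let $f$, $X$, $s_i$ and $\pi$ be as in Section \ref{sec:construction}. For $i\in\Sigma$, put
$$
\nu_i=(s_i)_*\nu\qquad\text{and}\qquad [i]=\{x\in X: x(1_G)=i\}.
$$
Since $s_i$ is equivariant and takes its values in $X$, the measure $\nu_i$ is an invariant measure on $X$.

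\begin{proposition}\label{prop:measures}
For every $i\in\Sigma$, the following hold.
\begin{enumerate}
\item The map $\pi$ is a measure conjugacy from $(X,\nu_i)$ to $(K,\nu)$. In particular, $\nu_i$ is ergodic.
\item Every invariant measure $\mu$ on $X$ satisfies
\begin{equation}\label{eq:defect}
\nu_i([i])-\mu([i])=\mu\big(\pi^{-1}(B)\setminus[i]\big),
\end{equation}
and this quantity vanishes only if $\mu=\nu_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $X_i=s_i(K)=\{x\in X: x=s_i(\pi(x))\}$ is Borel and invariant, and $\nu_i(X_i)=1$. The maps $\pi|_{X_i}$ and $s_i$ are Borel, equivariant and inverse to each other, and $s_i$ sends $\nu$ to $\nu_i$. This proves (1).

Let $\mu$ be an invariant measure on $X$. Then $\pi_*\mu=\nu$, because $\nu$ is the only invariant measure on $K$. By \eqref{eq:coding}, we have $x(1_G)=f(\pi(x))$ outside $\pi^{-1}(B)$. Hence
$$
\mu([i])=\nu(f^{-1}\{i\})+\mu\big(\pi^{-1}(B)\cap[i]\big).
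$$
On the other hand, the definition of $s_i$ gives
$$
\nu_i([i])=\nu(f^{-1}\{i\})+\nu(B)=\nu(f^{-1}\{i\})+\mu\big(\pi^{-1}(B)\big).
$$
Subtracting, we get \eqref{eq:defect}. If this quantity is zero, then $x$ and $s_i(\pi(x))$ agree at $1_G$ for $\mu$-almost every $x$. As $\mu$ is invariant, $s_i\circ\pi$ is equivariant and $G$ is countable, they agree at all coordinates for $\mu$-almost every $x$. Thus $\mu=(s_i)_*\pi_*\mu=\nu_i$.
\end{proof}

\subsection{The uniquely ergodic case}

\begin{proof}[Proof of Theorem \ref{theo:regular}]
Since $\nu(G)=0$, there is a point $b\in K\setminus G$. Apply the construction with $r=2$ and the admissible set $B=\{b\}$. By Proposition \ref{prop:factor}, the Toeplitz subshift $X$ is an almost 1-1 extension of its maximal equicontinuous factor $K$. It is regular because $GB$ is countable. For any invariant measure $\mu$, the right side of \eqref{eq:defect} is at most $\nu(B)=0$. Proposition \ref{prop:measures} now shows that $\nu_1$ is the only invariant measure on $X$, and that $\pi$ is a measure conjugacy.
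\end{proof}

\subsection{Subshifts with at least $r$ ergodic measures}

\begin{lemma}\label{lem:fat}
There is an admissible set $B$ with $\nu(B)>0$.
\end{lemma}

\begin{proof}
Since $\nu(K\setminus G)=1$, inner regularity gives a compact set $C\subseteq K\setminus G$ with $\nu(C)>0$. Replace $C$ by the support of $\nu|_C$. Then $C$ has no isolated points, because $\nu$ has no atoms. The open set $K\setminus C$ is non-empty, so it has positive measure and contains a point $b\notin G$. Take $B=C\cup\{b\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Apply the construction with the given $r$ and the set $B$ of Lemma \ref{lem:fat}. By Proposition \ref{prop:factor}, the Toeplitz subshift $X\subseteq\{1,\dots,r\}^G$ is an almost 1-1 extension of its maximal equicontinuous factor $K$. By Proposition \ref{prop:measures}, the measures $\nu_1,\dots,\nu_r$ are ergodic and satisfy (1) and (2). They are distinct because, for $j\neq i$,
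$$
\nu_i([i])=\nu(f^{-1}\{i\})+\nu(B)>\nu(f^{-1}\{i\})=\nu_j([i]).
$$
\end{proof}

\begin{remark}
Like \cite[Theorem 1.3]{CCG}, Theorem \ref{theo:main} bounds the number of ergodic measures from below. Under the additional hypothesis that $G$ is amenable, the constructions of \cite{CP14,CCG,CDGJ} give subshifts with exactly $r$ ergodic measures. We claim no such upper bound for the subshift constructed here.
\end{remark}

\end{document}
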